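\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}
\title[Likely Intersections of Iterated Subvarieties]{Likely Intersections of Iterated Subvarieties of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an endomorphism of $\bP^N$ of degree $d\geq2$, and let $V,W$ be subvarieties with $\dim V\geq 1$ and $\dim V+\dim W\geq N$. Saleh and Yap ask when the sets $f^n(V)\cap W$, for $n$ in a given infinite set, have Zariski dense union in $W$. We prove that for very general $f$ this holds for all $V$, all $W$ and all infinite sets. In complementary dimensions, when $W$ is not postcritical, asymptotically all of the B\'ezout number comes from transverse points that avoid any given proper subvariety of $W$. For arbitrary $f$, we determine the obstruction to density for curves and hypersurfaces along sets of positive density.
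\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{sec:intro}
We work over $\C$ unless another field is named. Fix $N\geq2$ and an endomorphism $f$ of $\bP^N$ given by forms of degree $d\geq2$. If $V$ and $W$ are irreducible subvarieties with $\dim V+\dim W\geq N$, then $f^n(V)$ meets $W$ for every $n$, and one expects the intersections to spread out over $W$ as $n$ varies. This can fail. For $f=[X_0^2:X_1^2:X_2^2]$, every image of the line $X_2=2X_1$ meets the line $X_2=3X_1$ only at $[1:0:0]$.

Saleh and Yap \cite{SY} confirm the expectation for curves in $\bP^1\times\bP^1$ under a product of two polynomials, apart from explicit exceptions. Their result is a geometric analogue of Silverman's theorem on integral points in orbits \cite{Sil}. Baldi and Urbanik \cite{BU} treat multiplication maps on simple abelian varieties. In \cite[Section 1.1]{SY}, Saleh and Yap ask, for subvarieties of any dimension, under what hypotheses the set
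\begin{equation}\label{eq:union}
\bigcup_{n\in A}\bigl(f^n(V)\cap W\bigr)
\end{equation}
is Zariski dense in $W$. They pose the question for an arbitrary infinite set $A$ of positive integers, and in a weaker form for the set of all positive integers. We answer the stronger form for the following maps.

\begin{definition}
The endomorphism $f$ is \emph{generic} if its coefficients, scaled so that one of them is $1$, are otherwise algebraically independent over $\Q$.
\end{definition}

The non-generic maps form a countable union of proper closed subsets of the parameter space. Fakhruddin \cite{Fak} proves the dynamical Manin--Mumford and Mordell--Lang conjectures for generic maps. Our first theorem is the counterpart for likely intersections. Note that $V$ and $W$ may depend on $f$ in any way.

\begin{theorem}\label{thm:dense}
Let $f$ be generic. Let $V,W\subseteq\bP^N$ be irreducible subvarieties with $\dim V\geq1$ and $\dim V+\dim W\geq N$. Then \eqref{eq:union} is Zariski dense in $W$ for every infinite set $A$.
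\end{theorem}

This follows from a sharp count. Let $\dim V=\operatorname{codim}W=k$ with $1\leq k\leq N-1$, and let $Z\subsetneq W$ be closed. Write $t_n$ for the number of isolated reduced points $x$ of the scheme $V\cap f^{-n}(W)$ such that $f^n(x)\notin Z$. B\'ezout's inequality gives $t_n\leq d^{kn}\deg V\deg W$. We call $W$ \emph{postcritical} if $W\subseteq f^j(\Crit f)$ for some $j\geq1$. In that case $f^{-j}(W)$ is not reduced, so multiple intersections are unavoidable.

\begin{theorem}\label{thm:count}
Let $f$ be generic, let $V,W,Z$ be as above, and assume that $W$ is not postcritical. Then
$$\lim_{n\to\infty}\frac{t_n}{d^{kn}}=\deg V\deg W.$$
\end{theorem}

The reason is that intersections can be lost only when the iterates of $f$ on $V$ solve a fixed differential equation. Let $J_k^r$ be the variety of $r$-jets of maps $(\C^k,0)\to\bP^N$, and let $Jf$ be its endomorphism given by composition with $f$. A transcendence basis $x_1,\ldots,x_k$ of $\C(V)$ determines derivations $\partial/\partial x_i$. Hence it determines the jet $\eta_n\in J_k^r(\C(V))$ of $f^n|_V$, and $\eta_{n+1}=Jf(\eta_n)$. We say that $f$ has \emph{bounded multiplicities} if the local multiplicity of $f^j$ at $x$ is bounded independently of $j$ and $x$.

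\begin{theorem}\label{thm:jets}
Let $f$ have bounded multiplicities, let $V,W,Z$ be as in Theorem \ref{thm:count}, and let $\varepsilon>0$. There exist a transcendence basis of $\C(V)$, integers $j,r_0\geq1$ and a closed set $T\subsetneq J_k^{r_0}$ such that
$$t_n\geq(1-\varepsilon)\,d^{kn}\deg V\deg W$$
for every large $n$ with $\eta_{n-j}\notin T$.
\end{theorem}

We do not settle the question for all endomorphisms. When $W$ is a hypersurface, however, we can treat every $f$, provided that $A$ has positive density. Here and below, density means upper Banach density.

\begin{theorem}\label{thm:hyp}
Let $f$ be arbitrary. Let $V$ be an irreducible curve with Zariski dense orbit, and let $W$ be an irreducible hypersurface with $f^{-j}(W)\neq W$ for all $j\geq1$. The following are equivalent:
\begin{itemize}
\item[(a)] For some $A$ of positive density, \eqref{eq:union} is not Zariski dense in $W$.
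\item[(b)] There is a dominant rational map $\pi\colon\bP^N\dashrightarrow Y$ to a projective variety such that $\pi^*\C(Y)$ is stable under an iterate of $f^*$, the hypersurface $W$ does not dominate $Y$, and $\pi$ contracts $f^n(V)$ to a point for all $n$ in a set of positive density.
\end{itemize}
\end{theorem}

These results do not contain the theorem of \cite{SY}, which concerns non-generic maps and arbitrary infinite sets $A$. The use of auxiliary functions on jet spaces to bound multiple and common zeros is known for algebraic groups, from the work of Yamanoi \cite{Yam} and of Corvaja and Zannier \cite{CZ}. Here there is no group. We use instead that the derivatives of $f^{n-j}|_V$ have much smaller degree than $f^n|_V$.

Section \ref{sec:aux} constructs two auxiliary differential polynomials, and Section \ref{sec:jets} uses them to prove Theorem \ref{thm:jets}. In Section \ref{sec:generic} we show that, for generic $f$, a differential equation with infinitely many solutions $\eta_n$ would produce an invariant subvariety of $J_k^r$, and we rule this out. Section \ref{sec:hyp} proves Theorem \ref{thm:hyp}. The last two sections contain an application to orbits over $\C(t)$ and some open questions.

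\section{Constructing Auxiliary Differential Polynomials}\label{sec:aux}
In this section, all local multiplicities of all iterates of $f$ are at most $\mu$, and $1\leq k\leq N-1$. Let $F$ be a homogeneous lift of $f$. Let $g=(g_1,\ldots,g_k)$ be forms of degree $q$ defining a reduced complete intersection $W_0$ with no postcritical component. The complete intersection $W_j$ defined by $g\circ F^j$ is generically reduced, hence reduced. Let $u$ be a form that vanishes on no component of $W_0$. We assume that $X_0$ vanishes on no component of any $W_j$.

Put $y_l=X_l/X_0$, $g^{(j)}(y)=g(F^j(1,y))$ and $u^{(j)}(y)=u(F^j(1,y))$. Over $X_0\neq0$, the jet of a germ $\psi$ has coordinates $y=\psi(0)$ and $p=(\partial^\alpha\psi(0))_{|\alpha|\geq1}$. We write $M$ for the number of variables $p$, which depends on the order of the jets. Set
$$b=\mu q^k,\qquad r=b(N+1)^k.$$
Let $\K$ be the field of Puiseux series in $t$, with valuation $v$.

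\begin{lemma}\label{lem:local}
Let $j\geq 0$.
\begin{itemize}
\item[(a)] For each $x\in W_j\cap\A^N$ there is a germ $\sigma\colon(\C^k,0)\to(\A^N,x)$ such that the ideal $(g^{(j)}\circ\sigma)$ has colength at most $b$.
\item[(b)] Let $\xi\in\C[[t]]^{N+1}$ with $\xi(0)\neq0$, and suppose $v(g_i(F^j\xi))\geq\lambda>0$ for all $i$. Then there is $\xi'\in\K^{N+1}$ with $g(F^j\xi')=0$ and $v(\xi_l-\xi'_l)\geq\lambda/b$ for all $l$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in W_j$. A general $k$-plane through $f^j(x)$ meets $W_0$ in length at most $q^k$. Pulling back local equations by the flat map $f^j$, we get a finite germ $\Phi=(g\circ F^j,\ell_1,\ldots,\ell_{N-k})$ at $x$ of multiplicity at most $b$.

For (a), replace $\ell_i$ by $\ell_i+c(y_i-y_i(x))$ with $c$ general. By semicontinuity the multiplicity remains at most $b$. The $\ell_i$ now define a smooth germ of dimension $k$, and we let $\sigma$ parametrize it.

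For (b), let $x=[\xi(0)]$ and work in a standard affine chart containing $x$. Via $\Phi$, the completed local ring at $x$ is free of rank at most $b$ over $\C[[w_1,\ldots,w_N]]$. Let $w=\Phi(\xi)$, and obtain $w'$ from $w$ by replacing the first $k$ entries with $0$. There are finitely many $\K$-points $\xi'$ centered at $x$ with $\Phi(\xi')=w'$. Let $\ell$ be a general affine linear function vanishing at $x$, and let $\chi(w,X)$ be its characteristic polynomial. Since $\chi(w,\ell(\xi))=0$, we have $v(\chi(w',\ell(\xi)))\geq\lambda$. The roots of $\chi(w',X)$ are the values $\ell(\xi')$. Hence $v(\ell(\xi)-\ell(\xi'))\geq\lambda/b$ for some $\xi'$. As $\ell$ is general, the same bound holds for every coordinate.
\end{proof}

The first polynomial detects germs that meet $W_j$ in a curve. The codimension estimate in its proof is an effective case of a principle of Tougeron \cite{Tou}.

\begin{proposition}\label{prop:first}
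There is a constant $C_1$ with the following property. For every $j$ there is a nonzero polynomial $G$ on $r$-jets, of degree at most $C_1d^{jN/(N+1)}$, which vanishes at the jet of every $\psi\in\K[[z_1,\ldots,z_k]]^N$ such that $g^{(j)}\circ\psi$ vanishes on a smooth formal curve through $z=0$.
\end{proposition}

\begin{proof}
Let $B\subseteq\A^N\times\A^M$ be the set of $r$-jets $\psi$ for which the ideal $(g^{(j)}\circ\psi)+(z)^{r+1}$ has colength at least $r+1$. It is defined by the minors of a matrix of fixed size whose entries are Taylor coefficients of $g^{(j)}\circ\psi$. These minors have degree $O(d^j)$ in $y$ and $O(1)$ in $p$. The jets in the statement are $\K$-points of $B$.

We claim that every fiber $B_x\subseteq\A^M$ has codimension at least $N+1$. It is empty unless $x\in W_j$. It is stable under $z\mapsto cz$, so each of its components contains the constant jet $p=0$. Take $\sigma$ from Lemma \ref{lem:local}(a). For $a\in\A^{N+1}$ put
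$$\kappa_a(z)=\Bigl(\sum_{i=1}^{N+1}a_iz_1^i,\ \ldots,\ \sum_{i=1}^{N+1}a_iz_k^i\Bigr).$$
If $a\neq0$, then $\kappa_a$ is finite of multiplicity at most $(N+1)^k$, so $(g^{(j)}\circ\sigma\circ\kappa_a)$ has colength at most $r$. Thus the morphism $\A^{N+1}\to\A^M$ sending $a$ to the jet of $\sigma\circ\kappa_a$ pulls each component of $B_x$ back to the single point $0$. Since $\A^M$ is smooth, the claim follows.

Therefore $N+1$ general linear combinations of the minors define a set $B'\supseteq B$ of pure codimension $N+1$. The bihomogeneous B\'ezout inequality on $\bP^N\times\bP^M$ gives $\deg B'=O(d^{jN})$, because at most $N$ factors in each term can come from $\bP^N$. By Chardin's theorem \cite{Cha}, a reduced variety of pure dimension $D$ and degree $\delta$ imposes at most $\delta\binom{a+D}{D}$ conditions on polynomials of degree at most $a$. So a nonzero such polynomial vanishes on $B'$ as soon as $(a/(N+M))^{N+1}\geq\deg B'$.
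\end{proof}

The second polynomial detects the intersections that we do not want to count.

\begin{proposition}\label{prop:second}
There is a constant $C_2$, and for each $s\geq1$ an integer $c_s$, with the following property. For every $j$ there is a nonzero polynomial $G'$ on $s$-jets, of degree at most $C_2s^{k/(k+1)}d^j$ in $y$ and at most $c_s$ in $p$, such that the function
$$z\longmapsto G'(\text{jet of }\varphi\text{ at }z)$$
vanishes to order at least $s$ at $0$ for every holomorphic $\varphi\colon(\C^k,0)\to\A^N$ satisfying
$$g^{(j)}(\varphi(0))=0,\qquad u^{(j)}(\varphi(0))\,\det D(g^{(j)}\circ\varphi)(0)=0.$$
\end{proposition}

\begin{proof}
The left side of the last equation is a polynomial $\Theta$ in the $1$-jet of $\varphi$. It has degree at most $a_0=(\deg u+kq)d^j$ in $y$ and degree $k$ in $p$. Let $R=\C[y]/(g^{(j)})$. This ring is reduced and $\Theta$ vanishes on no component of $\operatorname{Spec}R[p]$, so $\Theta$ is not a zero divisor in $R[p]$.

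Put $L(a)=\binom{a+N}{N}$ and $P(c)=\binom{c+M}{M}$. Let $\chi(a)$ be the dimension of the image in $R$ of the polynomials of degree at most $a$. Then $\chi(a)-\chi(a-1)$ is the Hilbert function of the complete intersection $W_j\cap\{X_0=0\}$, so it is at most $(qd^j)^k\binom{a+N-k-1}{N-k-1}$. Hence
$$\chi(a)-\chi(a-a_0)\leq a_0(qd^j)^k(N/a)^{k+1}L(a)\leq\frac{L(a)}{4s^k}$$
for a suitable $a\leq C_2s^{k/(k+1)}d^j$. Choose $c=c_s+s$, independently of $j$, so large that $P(c)-P(c-k)\leq P(c)/(4s^k)$ and $P(c)<2P(c_s)$. The polynomials of bidegree at most $(a,c)$ then span in $R[p]/(\Theta)$ a space of dimension at most
\begin{equation}\label{eq:conditions}
\chi(a)P(c)-\chi(a-a_0)P(c-k)\leq\frac{L(a)P(c)}{2s^k}<\frac{L(a)P(c_s)}{s^k}.
\end{equation}

Identify $s$-jets with polynomial maps $\psi$ of degree at most $s$. For $G'$ of bidegree at most $(a,c_s)$, expand
$$G'(\psi(z+\cdot))=\sum_\beta z^\beta G'_\beta(\psi).$$
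Differentiation in $z_i$ replaces a variable $\partial^\alpha\psi(0)$ by $\partial_i\partial^\alpha\psi(0)$. It does not raise the degree in $y$, and it raises the degree in $p$ by at most $1$. So $G'_\beta$ has bidegree at most $(a,c)$ when $|\beta|<s$. There are at most $s^k$ such $\beta$. By \eqref{eq:conditions}, we can choose $G'\neq0$ so that all these $G'_\beta$ lie in the ideal $(g^{(j)},\Theta)$.

Now let $\varphi$ be as in the statement, and let $\psi_z$ be its $s$-jet at $z$. By Taylor's formula, the value and first derivatives of $\hat\psi_z=\psi_z(\cdot-z)$ at $0$ differ from those of $\varphi$ by $O(|z|^s)$. Hence $g^{(j)}$ and $\Theta$ are $O(|z|^s)$ at $\hat\psi_z$, and so are the $G'_\beta$ with $|\beta|<s$. Therefore $G'(\psi_z)=\sum_\beta z^\beta G'_\beta(\hat\psi_z)=O(|z|^s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:jets}}\label{sec:jets}
Choose $q$ such that the space $\Lambda$ of forms of degree $q$ vanishing on $W$ generates the ideal sheaf of $W$. By Bertini's theorem, very general $g_1,\ldots,g_k\in\Lambda$ define a reduced complete intersection $W_0\supseteq W$ with no postcritical component. Choose a form $u$ vanishing on $Z$ and on no component of $W_0$. Choose very general linear coordinates. We are then in the setting of Section \ref{sec:aux}, and $X_0,\ldots,X_k$ define a finite map $\varpi\colon V\to\bP^k$.

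Our transcendence basis is $x_i=X_i/X_0$ for $1\leq i\leq k$. Write $\partial_i=\partial/\partial x_i$. Fix a nonzero form $\Delta\in X_0\C[X_0,\ldots,X_k]$ such that $\varpi$ is \'etale where $\Delta\neq0$, and such that each $\partial_iy_l\in\C(V)$ is a form divided by $\Delta$.

We shall choose $s$ and $j$ below. Let $G,G'$ be given by Propositions \ref{prop:first} and \ref{prop:second}, let $r_0=\max(r,s)$, and let $T$ be the complement in $J_k^{r_0}$ of the set $\{X_0\neq0,\ GG'\neq0\}$. Suppose that $m=n-j$ is large and $\eta_m\notin T$.

Write $F^m=(F_0,\ldots,F_N)$, $\varphi=(F_1/F_0,\ldots,F_N/F_0)$ and $H=F_0\Delta$. By induction, each entry of $\partial^\alpha\varphi$ is a form divided by $H^{2|\alpha|+1}$. Let $a=\deg G$ and $a'=\deg_yG'$. Then
$$\Gamma=H^{(2r+1)a}G(\eta_m),\qquad \Gamma'=F_0^{a'}H^{(2s+1)c_s}G'(\eta_m)$$
are forms that do not vanish identically on $V$.

Let $S=V\cap f^{-n}(W)$. We have $S\neq V$, since otherwise $G(\eta_m)=0$. Let $\Sigma\subsetneq V$ be the union of $S$ and the zero set of $H\Gamma\Gamma'$. Call $x\in S$ \emph{good} if $H(x)\neq0$, $u(f^n(x))\neq0$, and $g^{(j)}\circ\varphi$ has nonzero Jacobian at $x$. Good points are counted by $t_n$.

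Consider a branch $\gamma$ of an irreducible curve in $V$ that is not contained in $\Sigma$. Represent it by a vector in $\C[[t]]^{N+1}$ that is nonzero at $t=0$. For a form $E$, write $v(E)=v(E(\gamma))$. Put
$$\lambda_\gamma=\min_{E\in\Lambda}v(E\circ F^n).$$
The next lemma is in the spirit of the multiplicity operators of Binyamini and Novikov \cite{BN}.

\begin{lemma}\label{lem:branch}
If the center of $\gamma$ is not a good point, then
$$\lambda_\gamma\leq b\Bigl(v(\Gamma)+(r+2)v(H)+\frac rs\,v(\Gamma')\Bigr).$$
\end{lemma}

\begin{proof}
We may assume $\lambda_\gamma>0$, so that the center $x$ lies in $S$. Let $h=v(H)$, and let $e\geq1$ be the order along $\varpi\circ\gamma$ of the maximal ideal of $\varpi(x)$. If $\Delta(x)=0$, then $e\leq v(\Delta)\leq h$. If $\Delta(x)\neq0$, then $x_1,\ldots,x_k$ are local coordinates at $x$. In that case either $F_0(x)=0$ and $e\leq h$, or Proposition \ref{prop:second} applies and $se\leq v(\Gamma')$. So $e\leq h+v(\Gamma')/s$ in all cases. It remains to prove
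\begin{equation}\label{eq:omega}
v(\Gamma)\geq\omega:=\lambda_\gamma/b-2h-re,
\end{equation}
and we may assume $\omega\geq0$.

Apply Lemma \ref{lem:local}(b) to $\xi=F^m(\gamma)$. Since $\lambda_\gamma/b>h\geq v(\xi_0)$, we have $v(\xi'_0)=v(\xi_0)$. Dividing by the zeroth coordinates, we find $\delta\in\K^N$ with
$$g^{(j)}(\varphi(\gamma)+\delta)=0,\qquad v(\delta)\geq\lambda_\gamma/b-2h.$$
After renumbering the $x_i$, we have $v(t\,dx_1(\gamma)/dt)\leq e$. Indeed, the minimum over $i$ equals $e$ if $X_0(x)\neq0$, and is negative otherwise. The derivation $D=d/dx_1(\gamma)$ of $\K$ therefore lowers valuations by at most $e$. Define
$$\psi(z)=\sum_\alpha(\partial^\alpha\varphi)(\gamma)\frac{z^\alpha}{\alpha!},\qquad
\psi'(z)=\psi(z)+\sum_{l\geq0}(D^l\delta)\frac{z_1^l}{l!}.$$
Let $e^{\tau D}\colon\K\to\K[[\tau]]$ be the Taylor homomorphism, and put $\zeta_i(\tau)=e^{\tau D}x_i(\gamma)-x_i(\gamma)$. Then $\zeta_1=\tau$, so $\zeta$ is a smooth formal curve. The chain rule gives $\psi(\zeta(\tau))=e^{\tau D}\varphi(\gamma)$. Hence $\psi'(\zeta(\tau))=e^{\tau D}(\varphi(\gamma)+\delta)$, and $g^{(j)}\circ\psi'\circ\zeta=0$. By Proposition \ref{prop:first}, $G(\psi')=0$.

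The coordinates of the $r$-jets of $\psi$ and $\psi'$ have valuation at least $-(2r+1)h$, and their differences have valuation at least $\omega$. Thus $v(G(\psi))\geq\omega-a(2r+1)h$, which is \eqref{eq:omega}.
\end{proof}

Fix $0<\varepsilon'<1$ with $q^k-(q-\varepsilon')^k\leq\varepsilon$. For large $m$ we have $\deg H\leq2d^m$, and so
$$d^{-n}\Bigl(\deg\Gamma+(r+2)\deg H+\frac rs\deg\Gamma'\Bigr)
\leq rC_2s^{-1/(k+1)}+O(d^{-j/(N+1)})+O_s(d^{-j}).$$
Choose first $s$ and then $j$ so that the right side is at most $\varepsilon'/b$. Let $C\subseteq V$ be a reduced curve with no component in $\Sigma$. Summing Lemma \ref{lem:branch} over the branches of $C$ whose centers are not good, we get
\begin{equation}\label{eq:sum}
\sum_{\gamma\text{ not at a good point}}\lambda_\gamma\leq\varepsilon'd^n\deg C.
\end{equation}

The set $S$ may have components of positive dimension, so we count one equation at a time. Choose general $E_1,\ldots,E_k\in\Lambda$ successively. Let $V_0=V$, and let $V_i$ be the closure of $(V_{i-1}\cap\{E_i\circ F^n=0\})\setminus S$. Then $V_i$ has pure dimension $k-i$ and no component in $\Sigma$. Moreover, $E_1,\ldots,E_k$ form a regular sequence, and their pullbacks have independent differentials at every good point.

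Cut $V_{i-1}$ by $k-i$ general hyperplanes to get a reduced curve $C$ of the same degree, with no component in $\Sigma$. On the normalization of $C$, the linear system $\Lambda\circ F^n$ has degree $qd^n\deg C$, and its fixed part has degree $\sum_\gamma\lambda_\gamma$. For general $E_i$, the moving part consists of distinct smooth points of $C\setminus S$. They are isolated points of a linear section of $V_i$, so
$$\deg V_i\geq qd^n\deg V_{i-1}-\sum_\gamma\lambda_\gamma.$$
If $i<k$, then $C$ avoids the good points. If $i=k$, then $C$ has one branch at each good point, and $\lambda_\gamma=1$ there. By \eqref{eq:sum},
$$\deg V_k\geq(q-\varepsilon')^kd^{kn}\deg V-t_n.$$

On the other hand, write $\{E_1=\cdots=E_k=0\}=W\cup W'$, where $W'$ is the union of the components other than $W$. Then $\deg W'\leq q^k-\deg W$. The points of $V_k$ are isolated in $V\cap f^{-n}(W')$, so B\'ezout's inequality gives
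$$\deg V_k\leq(q^k-\deg W)\,d^{kn}\deg V.$$
Comparing the two bounds, $t_n\geq(\deg W-\varepsilon)d^{kn}\deg V$. This proves Theorem \ref{thm:jets}.

\section{Proof of Theorems \ref{thm:dense} and \ref{thm:count}}\label{sec:generic}
In this section $f$ is generic. We use the following theorem of Fakhruddin \cite{Fak}: the only irreducible preperiodic subvarieties of $f$ are points and $\bP^N$. The method of specializing $f$ to a symmetric power also comes from \cite{Fak}.

\begin{lemma}\label{lem:sym}
The map $f$ has bounded multiplicities. For each prime $\ell\nmid d$, there is an endomorphism of $\bP^N$ of degree $d$ over $\overline{\mathbb F}_\ell$ that is \'etale at all of its periodic points.
\end{lemma}

\begin{proof}
Work over $\C$ or $\overline{\mathbb F}_\ell$. Let $\zeta$ be a primitive $d$th root of unity, and let $\rho(z)=1+(\zeta-1)z^{-d}$. The critical points of $\rho$ are $0$ and $\infty$, and $0\mapsto\infty\mapsto1\mapsto\zeta\mapsto\zeta$. Let $\bar f$ be the induced endomorphism of $\operatorname{Sym}^N\bP^1=\bP^N$, which has degree $d$.

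Every iterate of $\rho$ has local degrees at most $d^2$. Over $\C$, every iterate of $\bar f$ therefore has multiplicities at most $N!\,d^{2N}$. For each iterate this bound is an open condition defined over $\Q$, so it holds for $f$.

If a divisor on $\bP^1$ is periodic under $\bar f$, then its support consists of periodic points of $\rho$. So $\rho$ is injective and \'etale on the support, and $\bar f$ is \'etale at that divisor.
\end{proof}

Rational invariants on jet spaces are the basic objects of Malgrange's nonlinear Galois theory; see Casale \cite{Cas} for maps of $\bP^1$. A generic map has none.

\begin{proposition}\label{prop:noinv}
For every $r\geq1$, a rational function $I$ on $J_N^r$ with $I\circ Jf=I$ is constant.
\end{proposition}

\begin{proof}
Suppose that $I$ is not constant. Define $f_t$ over $\K$ by the forms $X_i^d+tA_i+t^2A'_i$, where the complex coefficients of the $A_i'$ are algebraically independent over $\Q$, and
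$$A_0=-X_0^{d-1}(X_1+\cdots+X_N)-X_0^{d-2}X_1X_2,\qquad A_i=X_0X_i^{d-1}\quad(i\geq1).$$
The coefficients of $f_t$ are algebraically independent over $\Q$. So a finitely generated field of definition of $f$ and $I$ embeds in $\K$ with $f$ going to $f_t$. We thus get a nonconstant invariant of $f_t$, which we expand as $\sum_\theta I_\theta t^\theta$ with $I_\theta\in\C(J_N^r)$. After subtracting a constant and dividing by a power of $t$, all exponents are nonnegative and $I_0$ is not constant.

Use the coordinates $y=\psi(0)$ and $w=(\partial^\alpha\log\psi(0))_{|\alpha|\geq1}$. The power map $f_0$ acts by $(y,w)\mapsto(y^d,dw)$. In this proof, write $\partial_i=\partial/\partial y_i$ and $E=\sum y_i\partial_i$. Modulo $t^2$ we have $f_t=f_0\circ\exp(t\xi/d)$, where
$$\xi=\sum_i\partial_i+\sum_iy_iE+y_1y_2E.$$
Let vector fields act on functions of jets by prolongation. The coefficients of $t^0$ and $t^1$ in the invariance equation give
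$$I_0(y^d,dw)=I_0(y,w),\qquad I_1(y,w)-I_1(y^d,dw)=\xi I_0/d.$$
Comparing degrees in each $y_i$, we see that $I_0$ depends only on $w$.

The $2N+1$ summands $\xi_m$ of $\xi$ are eigenvectors for the torus, with distinct primitive characters $y^m$, namely $y_i^{-1}$, $y_i$ and $y_1y_2$. Hence $\xi_mI_0=y^mR_m(w)$, and $\xi I_0$ is a Laurent polynomial in $y$ over $\C(w)$. It follows that $I_1$ has no poles in the torus over $\C(w)$: the substitution multiplies the degree of the polar divisor by $d$. So $I_1=\sum c_m(w)y^m$ is a finite sum. For each of our primitive $m$ we get $c_m=R_m/d$ and $c_{d^{i+1}m}(w)=c_{d^im}(dw)$ for all $i\geq0$. This forces $R_m=0$.

Let $\mathfrak g$ be the Lie algebra of polynomial vector fields that annihilate $I_0$. We have shown that it contains $y_i\partial_i$, $\partial_i$, $y_iE$ and $y_1y_2E$. From $[\partial_i,y_lE]$ we get all linear fields, and from $[\partial_1,y_1y_2E]$ we get $y_1y_2\partial_1$. Modulo the $y_iE$, the quadratic fields form an irreducible $\mathfrak{gl}_N$-module, so they all lie in $\mathfrak g$. For $l\neq i$ we have
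\begin{gather*}
[y_i^2\partial_i,\ y^my_i^{-1}\partial_i]=(m_i-3)y^m\partial_i,\qquad
[y_ly_i\partial_i,\ y^my_l^{-1}\partial_i]=(m_i-1)y^m\partial_i,\\
[y_i^2\partial_l,\ y_iy_l\partial_i]=y_i^3\partial_i-2y_i^2y_l\partial_l.
\end{gather*}
By induction on the degree, $\mathfrak g$ contains all polynomial fields. Their prolongations span the tangent space at every invertible jet over $\A^N$. So $I_0$ is constant, a contradiction.
\end{proof}

\begin{cor}\label{cor:noinv}
Let $Y\subseteq J_k^r$ be an irreducible closed set that dominates $\bP^N$, contains the jet of an immersion, and is mapped into itself by $Jf^a$ for some $a\geq1$. Then $Y=J_k^r$.
\end{cor}

\begin{proof}
For general $x$, the map $f^a$ is \'etale at $x$, so it embeds the fiber $Y_x$ in $Y_{f^a(x)}$. These fibers have the same pure dimension and the same number of components, so the embedding is onto. For an invertible jet $\phi\colon(\C^N,0)\to(\bP^N,x)$, put $Y(\phi)=\phi^{-1}\circ Y_x\subseteq\A^M$. Then $Y(f^a\circ\phi)=Y(\phi)$ for general $\phi$.

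On a dense open set, the coefficients of the reduced Gr\"obner basis of the ideal of $Y(\phi)$ are rational functions of $\phi$. Each such coefficient $I$ is invariant under $Jf^a$. The symmetric functions of $I,I\circ Jf,\ldots,I\circ Jf^{a-1}$ are constant by Proposition \ref{prop:noinv}, so $I$ is constant. Thus $Y(\phi)$ is independent of the general $\phi$, and is therefore stable under all invertible jets of $(\C^N,0)$. These act transitively on the jets of immersions, which are dense in both $Y$ and $\A^M$. Hence $Y(\phi)=\A^M$.
\end{proof}

The next proof uses the $\ell$-adic method of Bell, Ghioca and Tucker \cite{BGT10}.

\begin{proposition}\label{prop:dml}
For every closed $T\subsetneq J_k^r$, only finitely many $\eta_n$ lie in $T$.
\end{proposition}

\begin{proof}
Suppose that infinitely many do. We first show that $\eta_n\in T$ for all $n$ in an infinite arithmetic progression. Let $K\subseteq\C(V)$ be a field, finitely generated over $\Q$, over which $f$, $T$ and $\eta_0$ are defined. Fix $\ell\nmid d$. Lift the coefficients of the map in Lemma \ref{lem:sym} to algebraically independent $\ell$-adic integers. Since $f$ is generic, we can then embed $K$ in a finite extension of $\Q_\ell$ so that $f$ has good reduction and reduces to that map. Let $\mathcal O$ be the valuation ring and $\pi$ a uniformizer.

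For some $n_0$, the base point $x$ of $\eta_{n_0}$ has periodic reduction. In the coordinates $x+\pi w$, an iterate of $f$ is given by elements of the Tate algebra $\mathcal O\langle w\rangle$, and reduces to an invertible affine map. A further iterate $f^a$ is congruent to the identity modulo $\ell^2$. By Poonen's theorem \cite{Poo}, under this congruence there are series in $\mathcal O\langle w,n\rangle$ that interpolate $f^{an}(w)$. So the coordinates of $\eta_{n_0+an}$ are convergent power series in $n\in\mathbb Z_\ell$. For some $0\leq i<a$, the equations of $(Jf^i)^{-1}(T)$ vanish at infinitely many of these points. By Strassman's theorem they vanish at all of them. This gives the progression.

The Zariski closures over $\C$ of the tails of this progression of points stabilize to a closed set $T'\subseteq T$. The image of $T'$ under $Jf^a$ is dense in $T'$, so $Jf^a$ permutes its components. Let $Y$ be one of them. It contains some $\eta_n$, which is the jet of an immersion because $f^n|_V$ is finite. The closure of the projection of $Y$ is periodic and contains $f^n(V)$, so it equals $\bP^N$ by Fakhruddin's theorem. This contradicts Corollary \ref{cor:noinv}.
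\end{proof}

Theorem \ref{thm:count} now follows from Theorem \ref{thm:jets}, Lemma \ref{lem:sym} and Proposition \ref{prop:dml}.

We turn to Theorem \ref{thm:dense}, which is trivial if $V=\bP^N$. Let $k=\dim V\leq N-1$, and suppose that \eqref{eq:union} lies in a closed set $Z\subsetneq W$. Replace $W$ by an irreducible subvariety of dimension $N-k$ that is not contained in $Z$, and intersect $Z$ with it.

Among all $j\geq0$ and all components $W'$ of $f^{-j}(W)$, choose a pair that maximizes the multiplicity of $f^j$ at a general point of $W'$. This is possible by Lemma \ref{lem:sym}. If $W'$ were contained in $f^i(\Crit f)$, then some component of $f^{-i}(W')$ would lie in $\Crit f$ and would give a larger multiplicity. So $W'$ is not postcritical. By Theorem \ref{thm:count}, $f^{n-j}(V)$ meets $W'\setminus f^{-j}(Z)$ for all large $n$. Then $f^n(V)$ meets $W\setminus Z$ for all large $n$, a contradiction.

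\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}
We use two facts about density. First, the return times of an orbit to a closed subset of a Noetherian space form a finite union of arithmetic progressions and a set of density zero \cite{BGT15}. Since $V$ has dense orbit, the $n$ for which $f^n(V)$ lies in a given proper closed set therefore have density zero. Second, if $B$ has positive density, then so does $B\cap(B-i)$ for infinitely many $i$. Hence for $A$ of positive density there are $j_1<j_2<\cdots$, with gaps at least $3$, such that every set
$$A_J=\bigcap_{l\leq J}(A-j_l)$$
has positive density.

Assume (b). Outside a set of $n$ of density zero, the point $\pi(f^n(V))$ does not lie in the closure of $\pi(W)$. For such $n$, the set $f^n(V)\cap W$ lies in the indeterminacy locus of $\pi$, which has codimension at least $2$. This proves (a).

For the converse, let $\iota_n\colon\tilde V\to\bP^N$ be the map induced by $f^n$ on the normalization of $V$.

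\begin{lemma}\label{lem:few}
Let $Z\subset\bP^N$ be closed of codimension at least $2$, and let $\varepsilon>0$. The set of $n$ with $\#\iota_n^{-1}(Z)>\varepsilon d^n$ has density zero.
\end{lemma}

\begin{proof}
Suppose that this set $A$ has positive density, and form the sets $A_J$. Let $u_1,u_2$ be coprime forms of degree $q$ vanishing on $Z$. The ideal $(u_1\circ F^j,u_2\circ F^j)^s$ has codimension at most $(sqd^j)^2\binom{a+N-2}{N-2}$ in degree $a$. Put $D=\lceil Nq\sqrt J\rceil$. There is then a nonzero form $E$ of degree $Dd^{j_J}$ that vanishes to order at least $d^{j_J-j_l}$ along $f^{-j_l}(Z)$ for all $l\leq J$.

Take a large $m\in A_J$ with $E\circ\iota_m\neq0$. For each $l$, choose $\lceil\varepsilon d^{m+j_l}\rceil$ points of $\iota_{m+j_l}^{-1}(Z)$. Because of the gaps, at least half of them were not chosen for a smaller $l$. Counting zeros of $E\circ\iota_m$ gives $D\deg V\geq J\varepsilon/2$, which is false for large $J$.
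\end{proof}

Assume (a), and let $Z\subsetneq W$ be the closure of \eqref{eq:union}. Given $B$ of positive density, call $h\in\C(\bP^N)$ \emph{small along $B$} if, for each $\varepsilon>0$, we have $\deg(h\circ\iota_m)\leq\varepsilon d^m$ for all $m\in B$ outside a set of density zero. These functions form a subfield $K_B$ that is algebraically closed in $\C(\bP^N)$.

The sets $f^{-j}(W)$ are pairwise distinct. So for large $J$, the union of the $f^{-j_l}(W)$ with $l\leq J$ has at least $N+2$ components. Choose rational functions $h_0,\ldots,h_N$ whose divisors are linearly independent and supported on this union. They satisfy a polynomial relation. For $m\in A_J$ outside a set of density zero, its monomials pull back to units outside $S_m=\bigcup_l\iota_{m+j_l}^{-1}(Z)$. By the theorem of Brownawell and Masser \cite{BM}, the ratios of the terms of a minimal vanishing subsum have degree $O(\#S_m+1)$. There are finitely many ratios of monomials. Assign to each $m$ one whose pullback has least degree. By Lemma \ref{lem:few}, some such ratio $h$ is small along a set of positive density. Its divisor contains a component $W'$ of some $f^{-j}(W)$.

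Among the sets $B$ of positive density with $h\in K_B$, choose one for which $K_B$ has maximal transcendence degree. Choose $i\geq1$ such that $B\cap(B-i)$ has positive density. The field of this set equals $K_B$ and contains $(f^i)^*K_B$. So $K_B$ is stable under $(f^i)^*$, and so is
$$K'=K_{B+j}=\{h':\ h'\circ f^j\in K_B\}.$$
Since $(f^j)^*K'\supseteq(f^{ij})^*K_B$, the field $K_B$ is algebraic over $(f^j)^*K'$. The valuation $\operatorname{ord}_{W'}$ is nontrivial on $K_B$, so $\operatorname{ord}_W$ is nontrivial on $K'$. Let $\pi\colon\bP^N\dashrightarrow Y$ correspond to $K'$. Then $W$ does not dominate $Y$.

It remains to show that $\pi$ contracts the curves. Choose a dense open set $U$ on which $\pi$ is smooth with geometrically irreducible fibers, of dimension $s$ say. Shrink it so that the closures of the fibers have the same degree, and their Chow coordinates are given by elements of $K'$ regular on $U$. Suppose that $f^n(V)$ meets $U$. Let $X_n\subseteq\bP^N_{\C(V)}$ be the closure of the fiber through $\iota_n$, and let $H_n$ be the height of its Chow form. Equivalently, $H_n$ is the intersection number of the closure of $X_n$ in $\tilde V\times\bP^N$ with $s+1$ hyperplanes.

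Let $n$ and $n+ai$ be two such integers. Since $K'$ is stable, $f^{ai}$ maps $X_n$ onto $X_{n+ai}$. The two have the same degree, so this map has degree $d^{ais}$. The projection formula gives $H_{n+ai}=d^{ai}H_n$. Thus $H_n/d^n$ is constant on each residue class modulo $i$. Some class meets $B+j$ in a set of positive density. The Chow coordinates are small along $B+j$, so $H_n=0$ on that class. There $X_n$ is defined over $\C$, and $f^n(V)$ lies in the closure of a single fiber. This proves (b).

\section{An Example}
Let $f$ be generic with lift $F$. Let $P\in\C[t]^{N+1}$ have coprime entries of maximal degree $\delta\geq1$, and put $P_n=F^n(P)$. Let $E$ be an irreducible form whose zero set $W$ is not postcritical.

\begin{cor}
The following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] The polynomial $E(P_n)$ has $(1+o(1))\,d^n\delta\deg E$ simple roots.
\item[(b)] For every form $E'$ coprime to $E$, we have $\deg\gcd(E(P_n),E'(P_n))=o(d^n)$.
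\item[(c)] For all large $n$, some root of $E(P_n)$ is not a root of any nonzero $E(P_m)$ with $m<n$.
\end{itemize}
\end{cor}

\begin{proof}
Let $V$ be the curve parametrized by $P$. Outside a finite set, $P$ is an \'etale cover of $V$ of degree $\delta/\deg V$. By Theorem \ref{thm:count}, for any closed $Z\subsetneq W$, the polynomial $E(P_n)$ has $(1+o(1))d^n\delta\deg E$ simple roots at which $P_n\notin Z$. Taking $Z=\emptyset$ gives (a), and taking $Z=\{E=E'=0\}$ gives (b).

For (c), take $Z=W\cap(f(W)\cup f^2(W))$, which is proper because $W$ is not periodic. The roots just counted are not roots of $E(P_{n-1})$ or $E(P_{n-2})$. The earlier nonzero terms have at most $\frac14d^n\delta\deg E$ roots in total.
\end{proof}

\section{Some Related Questions}
\subsection{Maps over number fields.} Genericity enters Theorem \ref{thm:count} only through the bound on multiplicities and Proposition \ref{prop:dml}. Both make sense for a map with algebraic coefficients.

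\begin{question}
Is there an endomorphism of $\bP^N$ over $\overline{\Q}$ for which Theorem \ref{thm:dense} holds? Does it hold on a nonempty Zariski open set of endomorphisms?
\end{question}

\subsection{Arbitrary endomorphisms.} If $f$ preserves a foliation or a web, the jets $\eta_n$ need not be dense, and Theorem \ref{thm:jets} may give no information. Theorem \ref{thm:hyp} avoids this difficulty by means of the unit equation. We know no substitute for it in higher codimension.

\begin{question}
Suppose that $V$ has positive dimension and Zariski dense orbit, that $\dim V+\dim W\geq N$, and that $W$ meets no proper subvariety totally invariant under an iterate of $f$. Is \eqref{eq:union} Zariski dense in $W$ for every infinite $A$?
\end{question}

\end{document}
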